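# Very Large Quantum Registers in an Uncalibrated 0D-2D Heterostructure using only Global Pulses

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Quantum dot - quantum well heterostructures have been proposed as very large quantum registers, in which millions of excitons act as clones and are read through their average polarization. That proposal supplies one two-level state per contact pad and no universal set of gates. Here we prove that a single pad is enough for universal computation, in a model with ideal pulses and a switchable, screened interaction. The positions, energies and couplings of the $n$ dots under the pad may all be unknown. For any circuit on $k$ qubits, with $k$ up to a constant fraction of $n$, one sample-independent sequence of global pulses prepares of order $n/k$ copies of its output state. This number is optimal up to a constant factor. The length of the sequence is polynomial in the size of the circuit and independent of $n$, and the result is read from the total polarization. Earlier frequency-selected ensembles with a bounded number of neighbours lose copies exponentially with $k$. We remove this loss by storing the qubits on the cycles of a random permutation of the dots. No condensate is required.

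## 1. Introduction

A self-assembled layer of quantum dots (QDs) places about $3\times10^7$ dots under a contact of diameter 200 μm. Bhunia et al. [1] studied such a zero dimensional (0D) layer coupled to a two dimensional (2D) quantum well. They interpreted its photocapacitance oscillations as a two-component condensate of excitons, and later luminescence measurements were interpreted in the same way [2]. Building on condensate qubits [3], they proposed a register in which each pad holds many clones of one two-level state, and they left universal gates to future work. However, $N$ bosons in two modes span only $N+1$ states. Even with perfect control, such a pad holds about 25 qubits.

A larger capacity requires the dots to carry different qubits, although they share one electrode. Global control has a long history [4] and is developing quickly [5-8], but these architectures use a designed geometry. Random media have mainly been studied in rare-earth doped crystals [9-11]. There a $k$-qubit register is a cluster of ions that happen to have $k$ prescribed frequencies, and the fraction of usable clusters falls exponentially with $k$.

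Three remedies are known. Wesenberg et al. [11] proposed a bus ion that interacts with about $k\log k$ other ions. They also proposed a single register whose ions are characterized one by one. Vollbrecht, Solano and Cirac [12] obtained of order $n/k$ registers from $n$ imperfectly filled sites by shifting atoms along a periodic lattice. A self-assembled QD layer offers neither a growing number of neighbours nor a lattice, and photocapacitance does not resolve its individual dots. To our knowledge, it has remained open (a) whether such a medium can host large registers without being characterized, and (b) whether their signal can be more than exponentially small in $k$.

We answer both questions in the affirmative. Section 2 gives the model and the theorem. Section 3 constructs gates between frequency channels. Sections 4 and 5 show that random swaps arrange the dots into long closed tapes. Section 6 runs a circuit on these tapes, section 7 counts them, and section 8 treats the readout. Section 9 discusses the limits of the result.

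## 2. The Quantum Dot Layer, its Controls and the Main Result

Divide the area under one pad into $L\times L$ cells. Each cell contains between 1 and $\kappa$ dots, and there are $n$ dots in total. The distance $d_{ij}$ between two dots is the maximum-norm distance between their cells.

Each dot is a qubit with Pauli operators $X_i,Y_i,Z_i$, initially in the state $|0\rangle$. In the setting of Ref. [1], its two states are the direct and the indirect exciton. Dipolar repulsion gives an Ising coupling, which is screened by the conducting layers above and below. We assume

$$0\le J_{ij}\le J_0e^{-d_{ij}/\xi},\qquad J_{ij}\ge J_1>0\ \text{ if the two cells coincide or share an edge.}\tag{1}$$

The layout and the couplings are otherwise arbitrary. During a fixed waiting time, dot $i$ precesses through an angle $\theta_i$ set by its energy. The $\theta_i$ are independent, each with a probability density at most $\sigma$ on the circle.

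There are three kinds of pulse, and each acts on the entire sample:

$$R(g)=g^{\otimes n},\qquad P=\bigotimes_i e^{-i\theta_iZ_i/2},\qquad I(t)=\exp\Big(-it\sum_{i<j}J_{ij}Z_iZ_j\Big).\tag{2}$$

Here $g\in SU(2)$ and $0\le t\le1/J_0$. The interaction can thus be switched on and off, but its sign cannot be reversed. The only measured quantity is the polarization

$$\mathcal P=\sum_i\mu_iZ_i,\tag{3}$$

with unknown dipole weights $1\le\mu_i\le\mu_{\max}$. This is the quantity that Ref. [1] associates with the photocapacitance. The positive constants $c$ and $C$ depend only on $\kappa,\xi,J_0/J_1,\sigma$ and $\mu_{\max}$, and may change from line to line.

**Theorem.** *Let $k\ge2$ and $0<\delta<1/2$. Let $|\psi\rangle$ be prepared from $|0\rangle^{\otimes k}$ by $G\ge1$ two-qubit gates on arbitrary pairs of the qubits $0,\dots,k-1$. There is a randomized construction of two pulse sequences, a program and a marker, of length at most $G\cdot\mathrm{poly}(k,1/\delta,\log G)$. They do not depend on $n$, the layout, the $\theta_i$ or the individual $J_{ij}$. For every layout and couplings as above with $n\ge Ck/\delta^5$, the following hold with probability at least $1-\delta$ over the $\theta_i$ and the random choices.*

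*(a) After the program, there are at least $c\delta^4n/k$ disjoint sets of $k$ dots, each in a state within trace distance $\delta$ of $|\psi\rangle$.*

*(b) Let $S_\psi$ be the decrease of $\langle\mathcal P\rangle$ caused by the marker after the program. Let $S_0$ be the decrease that it causes in the initial state. Then*

$$S_0\ge c\delta^4n/k,\qquad \big|S_\psi/S_0-\langle\psi|Z_0|\psi\rangle\big|\le\delta.\tag{4}$$

No method can give more than $n/k$ disjoint copies, so (a) is optimal up to a constant at fixed $\delta$. Taking $k$ proportional to $n$ gives a register whose size is proportional to the number of dots.

For comparison, suppose that the energies are identically distributed and that each dot has at most $D$ usable neighbours. Require a register to be a prescribed tree of $k$ dots in prescribed disjoint frequency windows, of probabilities $q_1,\dots,q_k$. The expected number of such registers is at most $nD^{k-1}\prod_tq_t\le nD^{k-1}k^{-k}$. That method therefore stops at $k=O(\log n/\log\log n)$.

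The proof uses the parameters

$$\varepsilon=c_0\delta^2,\quad m=\lceil k/\varepsilon\rceil,\quad x=m+\lceil\log_2G\rceil,\quad T=m^2x,\quad \rho=x^6,\tag{5}$$

and the power of two $Q$ with $x^{27}\le Q<2x^{27}$. The small constant $c_0$ is fixed last, and the constants in the intermediate estimates do not depend on it. Decreasing $c_0$ makes $x$ as large as we need. Note that $x^{-3}\le\varepsilon^3/k$ and $G\le2^x$.

## 3. Gates between Frequency Channels of an Unknown Sample

We begin with a composite pulse of the kind used in quantum signal processing [13,14]. Its derivation is in the Materials and methods section.

**Lemma 1.** *Let $S$ be a finite union of arcs, $g\in SU(2)$ and $0<w,\beta\le1/2$. There is a product $\Phi(\theta)$ of $O(w^{-1}\log(1/w\beta))$ factors, each equal to $e^{-i\theta Z/2}$ or to a fixed element of $SU(2)$, with the following property. At distance at least $w$ from the boundary of $S$, it is within $\beta$ of $g$ for $\theta\in S$, and within $\beta$ of the identity for $\theta\notin S$.*

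Divide the circle into $Q$ equal arcs, called *channels*. The *guard zone* consists of the angles within $Q^{-2}$ of an endpoint of a channel. Take $\beta=8^{-x}$. By Lemma 1, $O(Q^2x)$ pulses $R$ and $P$ apply any chosen rotation to any chosen set of channels, with error $\beta$ on each dot outside the guard zone. We call this a *layer*.

Next divide $[J_1/2,J_1]$ into $Q$ equal intervals and choose one of them, $[J_-,J_+]$, at random. A pair of dots is *strong* if $J_{ij}\ge J_+$, *weak* if $J_{ij}\le J_-$, and *ambiguous* otherwise. By Eq. (1), dots in edge-adjacent cells always form a strong pair. Strong pairs have length at most a constant $\ell$, and each dot has at most a constant number $D$ of dots within that distance.

Let $\Omega_v$ be the set of dots within distance $2\rho$ of a dot $v$, so that $|\Omega_v|\le Cx^{12}$. The dots within distance $\rho$ form its *core*. Call $v$ *regular* if $\Omega_v$ contains no dot in the guard zone, no two dots in the same channel and no ambiguous pair. Each of these defects has probability at most $C/Q$ for a given dot or pair. Hence

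$$\Pr(v\text{ is not regular})\le C|\Omega_v|^2/Q\le Cx^{-3}.\tag{6}$$

**Lemma 2.** *For channels $a\ne b$ and a two-qubit unitary $u$, there is a sequence $U(a,b,u)$ of $O(Q^4x^2)$ pulses such that, for every regular $v$ and up to a phase,*

$$\|U(a,b,u)-u_vB_v\|\le4^{-x}.\tag{7}$$

*Here $B_v$ is a unitary acting only outside the core of $v$. If $\Omega_v$ contains a strong pair with channels $a,b$, then $u_v$ is $u$ on that pair. Otherwise $u_v$ is the identity.*

*Proof.* The sequence will consist of polynomially many layers and pulses $I(t)$. In analysing it we make two replacements.

- We delete all couplings longer than $x^2$ that involve a dot of $\Omega_v$. This costs at most $Cx^{12}e^{-x^2/2\xi}$ per pulse $I(t)$.
- We make every layer exact on $\Omega_v$. This costs at most $Cx^{12}\beta$ per layer.

The total error is at most $\mathrm{poly}(x)\,8^{-x}$.

We first isolate one coupling by Hadamard refocusing [15]. Write $Q=2^q$ and label the channels by distinct vectors of $\mathbb F_2^q$. Then change the label of $b$ to that of $a$. For $s\in\mathbb F_2^q$, let $F_s^\pm$ be the layer that applies $\pm iX$ to the channels whose label $l$ has $s\cdot l=1$. Put

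$$\mathcal E=\prod_sF_s^-\,I\!\left(\tfrac1{2J_0Q}\right)F_s^+.$$

In the factor $s$, a coupling inside $\Omega_v$ has the sign $(-1)^{s\cdot(l_i+l_j)}$. The sum over $s$ cancels it unless the two labels agree. The only possible survivor is the pair $(i,j)$ with channels $a,b$.

All remaining terms involve dots outside $\Omega_v$ or within $x^2$ of them. They commute with the $Z$ operators of $\Omega_v$. Therefore

$$\mathcal E=\exp\big(-iJ_{ij}Z_iZ_j/2J_0\big)\,B,$$

where $B$ acts only at distance greater than $2\rho-x^2$ from $v$. We set $J_{ij}=0$ if the pair is absent.

We next remove the dependence on $J_{ij}$. When $Z_j=z$, the first factor acts on dot $i$ as $e^{-i\theta Z_i/2}$, with $\theta=zJ_{ij}/J_0\in[-1,1]$. Apply Lemma 1 with $\mathcal E$ as the signal, layers on channel $a$ as the fixed rotations, and

$$S=\Big[\frac{J_-+J_+}{2J_0},\,2\Big],\qquad w=\frac{J_1}{4QJ_0}.$$

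With error $\beta$, this applies $g$ to dot $i$ when the pair is strong and $z=+1$. It does nothing when the pair is weak or absent, or when $z=-1$. The arc $-S$ gives the same gate controlled by $z=-1$.

Two such gates give $g$ on dot $i$, or $e^{-i\varphi Z_iZ_j}$, in each case only if the pair is strong. Exchanging $a$ and $b$ gives rotations of dot $j$. Up to a phase, every two-qubit unitary is a product of one-qubit gates and three Ising rotations [16]. So a bounded number of these gates gives $u_v$.

Finally, move all factors $B$, and the action of the layers outside $\Omega_v$, to the right. They pass through one-dot gates and gates on the single pair $(i,j)$, which is coupled only if its length is at most $x^2$. Their product therefore acts at distance greater than $2\rho-2x^2\ge\rho$.

The sequence uses $O(Qx)$ blocks $\mathcal E$, each of $O(Q^3x)$ pulses. ∎

We call $U(a,b,u)$ a *step*. Replacing every step of a sequence by $u_v$ gives its *ideal circuit at $v$*. Our sequences will have at most $CGkTQ^2\le2^x\mathrm{poly}(x)$ steps. Lemma 2 then has the following consequence.

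**Comparison rule.** *Let $v$ be regular and $\|O\|\le1$. Suppose that $O$, evolved backwards through the ideal circuit at $v$, stays in the core of $v$ at every stage. Then its real and ideal expectation values differ by at most $x^{-3}$.*

Indeed, each $B_v$ commutes with the evolved observable, so each step adds an error of at most $2\cdot4^{-x}$. The size of the sample does not enter.

## 4. Why do Random Swaps produce Long Tapes?

Consider a connected graph with $M\ge m$ vertices, degree at most $D$, and edges in any fixed order. Put one particle on each vertex. A *sweep* visits the edges in order and exchanges the two particles on an edge if an independent fair coin shows heads. We call each visit a *slot*. After $T=m^2x$ sweeps, the particle that started at $y$ is at $\pi(y)$.

This is a discrete version of the interchange process, whose cycles have been studied extensively [17-19]. We need a bound that holds for every such graph at a time polynomial in $m$. The proof adapts the split-and-merge idea of Refs. [17,18], negative correlation for exclusion processes [20], and Nash's method [21].

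**Lemma 3.** *The cycle of $\pi$ through a given vertex $p$ has length at most $k$ with probability at most $Ck/m+CkM^32^{-x}$.*

*Proof.* Say that two particles *meet* in a slot if they occupy its edge. We first show that no two particles meet often.

Follow two particles from fixed positions. Let $f(y)$ be the probability that one of them occupies $y$, and let $f(y,z)$ be the probability that both $y$ and $z$ are occupied. A slot on $yz$ replaces $f(y)$ and $f(z)$ by their mean.

The inequality $f(y,z)\le f(y)f(z)$ holds initially and is preserved by every slot. For the pair on the active edge, the left side is unchanged and the right side cannot decrease. For a pair with one end on that edge, both sides are averaged in the same way.

Let $H$ and $H'$ be the values of $\sum_yf(y)^2$ before and after a sweep. Let $\Delta_e(y)$ be the change of $f(y)$ in slot $e$. Each slot is an orthogonal projection, so

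$$\sum_{e,y}\Delta_e(y)^2=H-H'.$$

Just before a slot at $y$, the value there is its initial value plus fewer than $D$ increments. By the Cauchy-Schwarz inequality, the expected number of meetings in the sweep is at most

$$\tfrac12D^2(2H-H')\le D^2H.\tag{8}$$

The same bound holds for part of a sweep.

Just after the slot $yz$, the values at $y$ and $z$ agree. Their initial difference is thus a sum of at most $2D$ increments at $y$ and $z$. For the initial $f$ this gives

$$\sum_{yz}(f(y)-f(z))^2\le2D^2(H-H').\tag{9}$$

Suppose that $H\ge8/m$. Since $\sum_yf(y)=2$, the maximum of $f$ is at least $H/2$. Choose a connected set of $\lceil8/H\rceil\le m$ vertices containing a maximum. It also contains a vertex where $f\le H/4$. Thus $f$ drops by at least $H/4$ along a path of at most $8/H$ edges, and the left side of Eq. (9) is at least $H^3/128$.

It follows that $H'^{-2}\ge H^{-2}+1/(128D^2)$. After $r\ge1$ sweeps we therefore have $H\le8/m+12D/\sqrt r$. Summing Eq. (8), the expected number of meetings in $m^2$ sweeps is at most $Cm$. This holds from any starting positions and any starting slot.

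Let $A_1\le Cm$ be an integer that is at least twice this bound. Split the $T$ sweeps into $x$ blocks of $m^2$ sweeps. Let $Y_b$ be the number of meetings in block $b$, divided by $A_1$ and rounded down. Markov's inequality, applied again after every $A_1$ meetings, gives $\Pr(Y_b\ge i\mid\text{past})\le2^{-i}$. Hence $\mathbb E[(3/2)^{Y_b}\mid\text{past}]\le2$, and

$$\Pr\Big(\sum_bY_b\ge4x\Big)\le2^x(2/3)^{4x}\le2^{-x}.$$

Put $A_0=5xA_1\le CT/m$. Let $A$ be the largest number of meetings of any pair of particles. There are at most $TDM$ slots, so

$$\Pr(A>A_0)\le M^22^{-x},\qquad \mathbb EA\le A_0+TDM^32^{-x}.\tag{10}$$

We may assume $kA_0\le T/2$, since otherwise the lemma is trivial.

Now label particles by their starting vertices. Consider an outcome with $A\le A_0$ in which the cycle of $p$ has length $j\le k$. Every particle takes part in at least one slot per sweep. So at least $jT-j(j-1)A\ge jT/2$ slots contain one particle $\alpha$ of this cycle and one particle $\alpha'$ outside it.

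Reverse the coin in one such slot. The two particles exchange their futures, so the new permutation is $\pi'=\pi\circ(\alpha\,\alpha')$. For $1\le i\le j$ we have $\pi'^{\,i}(\alpha')=\pi^i(\alpha)$. Thus

$$\alpha=\pi'^{\,j}(\alpha'),\qquad p=\pi'^{\,i}(\alpha')\ \text{ for some }1\le i\le j.$$

Given $\pi'$ and $j$, there are at most $j$ possible pairs $\{\alpha,\alpha'\}$. The pair still meets in the chosen slot in the new outcome. So each new outcome arises from at most $j$ times its own value of $A$ slots.

All outcomes are equally likely. Counting pairs of an outcome and a slot in both ways gives

$$\frac{jT}2\Pr(\text{length}=j,\ A\le A_0)\le j\,\mathbb EA.$$

Divide by $jT/2$, sum over $j\le k$ and use Eq. (10). ∎

## 5. Why can some Dots be kept Stationary?

Two-qubit gates will need a fraction $\varepsilon$ of the dots to stay out of the swaps. The following Peierls estimate shows that the other dots remain well connected.

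**Lemma 4.** *In an $s\times s$ square of cells with $s^2\ge1/\varepsilon$, let one cell $z_0$ be open and at most one other cell be closed by prescription. Let the rest be closed independently with probability at most $\varepsilon$. With probability at least $1-C\varepsilon$, the edge-connected open cluster of $z_0$ has at least $s^2/2$ cells.*

*Proof.* Suppose that an open cell $z$ lies outside the cluster. Consider the outer boundary of the cluster within the component of its complement that contains $z$. It consists of closed cells and separates $z_0$ from $z$. It is connected when diagonal contacts are allowed [22, Lemma 2]. Its size $j$ is at least 2, because one cell cannot disconnect the square.

Its bounding rectangle has sides at most $j$. If $j<s$, the complement of this rectangle is connected, so the rectangle contains $z_0$ or $z$. In every case, the boundary has a cell within distance $j$ of $z_0$ or $z$.

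There are at most $2(2j+1)^2C^j$ such sets, and each is closed with probability at most $\varepsilon^{j-1}$. The sum over $j\ge2$ is at most $C\varepsilon$ for small $\varepsilon$. Including the closed cells, the expected number of cells outside the cluster is at most $1+C\varepsilon s^2\le C\varepsilon s^2$. Markov's inequality completes the proof. ∎

## 6. How to run a Circuit on the Tapes?

We now make the remaining random choices. Each channel is independently declared a *holder* with probability $\varepsilon$, a *port* with probability $\varepsilon/k$, and *plain* otherwise. A dot inherits the type of its channel. We also toss one fair coin for each unordered pair of channels in each of $T$ sweeps.

A *lap* consists of these $T$ sweeps. Each sweep goes through the pairs of non-holder channels in lexicographic order and applies $U(a,b,\mathrm{SWAP})$ when the coin shows heads. Every lap uses the same coins. A *reverse lap* applies the same steps in the opposite order. We write $\Lambda^t$ for $t$ laps, with negative $t$ denoting reverse laps.

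The operation $\mathsf H(u)$ applies $U(a,b,u)$ for every holder channel $a$ and every port channel $b$. A gate $u$ on the logical qubits $i,j$ is translated into the following sequence, in time order:

$$\Lambda^i,\quad\mathsf H(\mathrm{SWAP}),\quad\Lambda^{j-i},\quad\mathsf H(u),\quad\Lambda^{i-j},\quad\mathsf H(\mathrm{SWAP}),\quad\Lambda^{-i}.\tag{11}$$

The *program* consists of these sequences for the $G$ gates. The *marker* is $\mathsf H(1\otimes X)$. Together they have at most $CGkTQ^2$ steps, and hence $G\cdot\mathrm{poly}(x)$ pulses. Neither depends on the sample.

Moving qubits past a fixed processing site follows the conveyor architecture of Ref. [6], and the holder plays the role of the bus in Ref. [11]. Here, however, the conveyor is never fabricated or located.

A *head* is a strong pair $(h,p)$ consisting of a holder dot and a port dot. If $p$ is regular, a lap acts in the ideal circuit at $p$ as a permutation $\pi_p$ of $\Omega_p$. Call the head *sound* if:

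1. $p$ is regular;
2. neither $h$ nor $p$ belongs to another head;
3. during the ideal lap, no particle jumps $x$ or more times in one sweep;
4. none of the dots $\pi_p^t(p)$ with $0<|t|<k$ is a port, and in particular none equals $p$.

The *tape* of a sound head consists of the distinct dots $\pi_p^{-i}(p)$, for $0\le i<k$. The $i$-th of them stores logical qubit $i$.

**Lemma 5.** *After the program, the tape of each sound head is within trace distance $x^{-3}$ of $|\psi\rangle$. The tapes of different sound heads are disjoint.*

*Proof.* Consider Eq. (11) in the ideal circuit at $p$. Whenever $\mathsf H$ is applied, the contents of the tape occupy dots $\pi_p^t(p)$ with $|t|<k$. These are not holders, because laps fix holders. By condition 4, the only port among them is $p$. By condition 2, $\mathsf H(u)$ acts on these dots and on $h$ exactly as $u$ on $(h,p)$.

The sequence (11) therefore moves qubit $i$ into $h$, brings qubit $j$ to $p$, applies $u$, and returns both qubits to their places. The $k$ tape qubits and the qubit initially at $h$ interact with no others. Thus the ideal final state of the tape is $|\psi\rangle$.

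By condition 3, these $k+1$ qubits stay within distance $kTx\ell\le\ell x^5\le\rho-\ell$ of $p$. The comparison rule applies to every observable on the tape, which proves the first claim.

Suppose that $y=\pi_p^{-i}(p)=\pi_{p'}^{-j}(p')$ lies on two tapes, with $i\le j$. A particle's moves depend only on the coins and on the channels of its current dot and that dot's strong partners. During the first $i$ laps, the two trajectories from $y$ stay in their respective cores, so they coincide. Hence $p=\pi_{p'}^{\,i-j}(p')$. Condition 4 forces $p=p'$, and condition 2 then shows that the heads are equal. ∎

## 7. Why does a Constant Fraction of the Dots belong to Registers?

Different tapes may interleave in space. They only have to avoid each other along the cycles of the permutation. This is why the density of ports can be of order $1/k$.

Fix dots $h,p$ within distance $\ell$. Condition on the angles and on $[J_-,J_+]$, and suppose that $p$ is regular and the pair is strong. The channels in $\Omega_p$ are distinct. So its dots have independent types, and its strong pairs have independent coins. The pair is a head with probability $\varepsilon^2/k$. We bound the probability of each failure, given that it is a head.

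*Condition 2* fails with probability at most $D(\varepsilon+\varepsilon/k)$.

*Condition 3.* At the start of a sweep, or after a jump, a particle has at most $D$ slots left at its current dot. With probability at least $2^{-D}$, all of them show tails and it stays there for the rest of the sweep. The failure probability is thus at most $|\Omega_p|T(1-2^{-D})^x\le\varepsilon$.

*Condition 4.* Take a square of side $s=\lceil\sqrt{2m}\rceil$ that contains the cell of $p$. It fits in the sample because $n\ge Ck/\delta^5$, and its dots lie in $\Omega_p$. Choose one dot in each cell, choosing $p$ in its own cell. Close a cell if its chosen dot is a holder. Also close the cell of $h$ if it differs from that of $p$.

Now consider the graph of strong pairs of non-holder dots in $\Omega_p$. By Lemma 4, the component of $p$ has at least $m$ vertices, except with probability $C\varepsilon$. On this component, the lap is exactly the process of section 4. By Lemma 3, the cycle of $p$ is then longer than $k$, except with probability

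$$Ck/m+Cx^{37}2^{-x}\le C\varepsilon.$$

The permutation $\pi_p$ is determined by the set of holders and the coins. Given these, each other non-holder dot is a port with probability at most $2\varepsilon/k$. So the fewer than $2k$ dots in condition 4 include a port with probability at most $4\varepsilon$.

Let $N_{\rm bad}$ be the number of unsound heads plus the number of irregular dots. The preceding bounds and Eq. (6) give

$$\mathbb EN_{\rm bad}\le Cn\varepsilon^3/k+Cnx^{-3}\le Cn\varepsilon^3/k.$$

By Markov's inequality, with probability at least $1-\delta/2$,

$$N_{\rm bad}\le Cc_0\delta\,\frac{n\varepsilon^2}k.\tag{12}$$

It remains to show that heads are numerous. For every dot $p$, fix a dot $h(p)$ in an edge-adjacent cell. Let $\eta_p=1$ if $(h(p),p)$ is a head, and $\eta_p=0$ otherwise. Two given dots share a channel with probability at most $C/Q$, so

$$(1-C/Q)\,\varepsilon^2/k\le\mathbb E\eta_p\le\varepsilon^2/k.$$

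For two disjoint pairs, the same observation gives $\mathbb E\eta_p\eta_{p'}\le(\varepsilon^2/k)^2+C/Q$. Each pair overlaps only a bounded number of others. Therefore

$$\mathrm{Var}\sum_p\eta_p\le Cn\varepsilon^2/k+Cn^2/Q.$$

By Chebyshev's inequality, there are at least $n\varepsilon^2/2k$ heads, except with probability

$$\frac{Ck}{\varepsilon^2n}+\frac{Ck^2}{\varepsilon^4Q}.$$

This is at most $\delta/2$ when the constant in $n\ge Ck/\delta^5$ is chosen large enough after $c_0$.

Together with Eq. (12), for small $c_0$ and with probability at least $1-\delta$, the number $N$ of sound heads satisfies

$$N\ge\frac{n\varepsilon^2}{4k}=\frac{c_0^2\delta^4}4\,\frac nk.\tag{13}$$

Lemma 5 now proves part (a) of the theorem.

## 8. Why can the Total Polarization read the Result?

Assume Eqs. (12) and (13). We sum the effect of the marker over three classes of dots.

- A regular dot that is not the port of a head is left unchanged by the ideal marker. By the comparison rule, its $\langle Z\rangle$ changes by at most $x^{-3}$.
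- The port of a sound head stores logical qubit 0 and is flipped exactly once. Its $\langle Z\rangle$ decreases by $2\langle\psi|Z_0|\psi\rangle$, up to $Cx^{-3}$.
- At most $N_{\rm bad}$ dots remain. Each changes $\langle\mathcal P\rangle$ by at most $2\mu_{\max}$.

Let $W\ge N$ be the sum of $\mu_p$ over the ports of sound heads. The same argument applies to the initial state, so

$$S_\psi=2W\langle\psi|Z_0|\psi\rangle+E,\qquad S_0=2W+E',$$

where

$$|E|,|E'|\le C(N_{\rm bad}+nx^{-3})\le Cc_0\delta\,W.$$

A sufficiently small $c_0$ gives Eq. (4). This completes the proof of the theorem. ∎

The number of copies and their dipole weights cancel in the ratio, so neither has to be known. Since $\|\mathcal P\|\le\mu_{\max}n$, a total of $O(k^2/\delta^{10})$ repetitions estimates the ratio to accuracy $O(\delta)$ with high probability. The detector needs a relative resolution of order $\delta^5/k$, however large the sample is.

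## 9. Conclusions

The register proposed in Ref. [1] places many clones of one two-level state under each pad. In the model of section 2, one pad instead holds of order $n/k$ clones of an arbitrary $k$-qubit computation, for every $k$ up to a constant fraction of $n$. The gate set is universal, and the readout is still the macroscopic polarization.

For frequency-selected ensembles with bounded coordination [9-11], the yield improves from exponentially small in $k$ to the optimal order $1/k$. The construction uses neither the periodic lattice of Ref. [12] nor the growing coordination or individual characterization of Ref. [11].

The result is theoretical and asymptotic, and it has three limits.

- The pulses are ideal and the interaction is switchable. These controls have not been demonstrated in the device of Ref. [1].
- Recombination and dephasing are not included, and no fault-tolerance threshold is claimed.
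- The polynomial is very large. Our unoptimized parameters give $O(Gx^{168})$ pulses, so we claim no practical protocol for the existing sample.

The theorem also neither confirms nor refutes condensation in that sample. It shows that a very large register does not depend on it. Lowering the degree of the polynomial and adding error correction are the natural next problems.

## Materials and methods

No experiment or numerical simulation was performed. We give here the derivation of Lemma 1.

We use the following consequence of Theorems 3 and 4 of Motlagh and Wiebe [14]. Let $B$ be a polynomial of degree $r$ with $|B|\le1$ on the unit circle. Then there is an alternating product $V(\theta)$ of $r+1$ fixed elements of $SU(2)$ and $r$ factors $e^{-i\theta Z/2}$ whose off-diagonal entries have modulus $|B(e^{i\theta})|$. The inverse $V^\dagger$ has the same form, since $e^{i\theta Z/2}=(iX)e^{-i\theta Z/2}(-iX)$.

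Let $T_d$ be the Chebyshev polynomial of degree $d$. Define the probability density

$$F(\theta)\propto T_d(1+\cos\theta-\cos w)^2.$$

For $w\le|\theta|\le\pi$, the argument lies in $[-1,1]$, so $|T_d|\le1$. For $|\theta|\le w/2$, the argument is at least $1+w^2/4$, so $T_d\ge\frac12(1+w/2)^d$. The mass of $F$ outside $(-w,w)$ is therefore at most $8\pi w^{-1}(1+w/2)^{-2d}$. This is at most $\beta^2/8$ for some $d=O(w^{-1}\log(1/w\beta))$.

The convolution $b=F*\mathbf 1_S$ is a trigonometric polynomial of degree at most $2d$, with $0\le b\le1$. At distance at least $w$ from the boundary of $S$, it is within $\beta^2/8$ of $\mathbf 1_S$. Choose $V$ for $B(e^{i\theta})=e^{2id\theta}b(\theta)$. Then

$$\|VZV^\dagger-Z\|=2b,\qquad \|VZV^\dagger+Z\|=2\sqrt{1-b^2}.$$

At those angles, the product $Ve^{i\varphi Z}V^\dagger e^{-i\varphi Z}$ is within $\beta$ of the identity outside $S$, and within $\beta$ of $e^{-2i\varphi Z}$ inside $S$. Every $g\in SU(2)$ is conjugate to $e^{-2i\varphi Z}$ for some $\varphi$. Conjugating by the corresponding fixed rotation gives $\Phi$. ∎

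## References

[1] A. Bhunia, M. K. Singh, M. Al Huwayz, M. Henini and S. Datta, 0D-2D heterostructure for making very large quantum registers using 'itinerant' Bose-Einstein condensate of excitons, arXiv:2107.13518.

[2] S. V. U. Vedhanth et al., Voltage-regulated photoluminescence modulation in a 0D-2D mixed dimensional heterostructure, arXiv:2604.26358.

[3] T. Byrnes, K. Wen and Y. Yamamoto, Macroscopic quantum computation using Bose-Einstein condensates, Phys. Rev. A 85 (2012) 040306(R).

[4] S. Lloyd, A potentially realizable quantum computer, Science 261 (1993) 1569.

[5] F. Cesa and H. Pichler, Universal quantum computation in globally driven Rydberg atom arrays, Phys. Rev. Lett. 131 (2023) 170601.

[6] F. Cioni, R. Menta, R. Aiudi, M. Polini and V. Giovannetti, Conveyor-belt superconducting quantum computer, arXiv:2412.11782.

[7] R. Menta et al., Universal quantum computation and error correction on a globally controlled ring, arXiv:2608.05821.

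[8] C. A. Pattison, J. Haah and J. Preskill, Fault-tolerant quantum processor with minimal external control, arXiv:2611.23919.

[9] N. Ohlsson, R. K. Mohan and S. Kröll, Quantum computer hardware based on rare-earth-ion-doped inorganic crystals, Opt. Commun. 201 (2002) 71.

[10] J. J. Longdell and M. J. Sellars, Selecting ensembles for rare earth quantum computation, arXiv:quant-ph/0310105.

[11] J. H. Wesenberg, K. Mølmer, L. Rippe and S. Kröll, Scalable designs for quantum computing with rare-earth-ion-doped crystals, Phys. Rev. A 75 (2007) 012304.

[12] K. G. H. Vollbrecht, E. Solano and J. I. Cirac, Ensemble quantum computation with atoms in periodic potentials, Phys. Rev. Lett. 93 (2004) 220502.

[13] G. H. Low, T. J. Yoder and I. L. Chuang, Methodology of resonant equiangular composite quantum gates, Phys. Rev. X 6 (2016) 041067.

[14] D. Motlagh and N. Wiebe, Generalized quantum signal processing, arXiv:2308.01501.

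[15] D. W. Leung, I. L. Chuang, F. Yamaguchi and Y. Yamamoto, Efficient implementation of coupled logic gates for quantum computation, Phys. Rev. A 61 (2000) 042310.

[16] B. Kraus and J. I. Cirac, Optimal creation of entanglement using a two-qubit gate, Phys. Rev. A 63 (2001) 062309.

[17] O. Schramm, Compositions of random transpositions, Israel J. Math. 147 (2005) 221.

[18] R. Kotecký, P. Miłoś and D. Ueltschi, The random interchange process on the hypercube, arXiv:1509.02067.

[19] G. Alon and G. Kozma, The probability of long cycles in interchange processes, arXiv:1009.3723.

[20] T. M. Liggett, Interacting Particle Systems, Chapter VIII, Springer (1985).

[21] J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958) 931.

[22] Á. Timár, Boundary-connectivity via graph theory, Proc. Amer. Math. Soc. 141 (2013) 475.
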